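\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\I}{\mathsf{I}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\rs}{\mathsf{raise}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\one}{\mathbf{1}}

\title{Generic Polymorphism from Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A type is generic if polymorphic programs which agree at that type are
equal. Answering a question of Longo, Abramsky and Jagadeesan used games
to prove that there is a categorical model of System F which has many
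generic types and is fully complete for ML types. We give a short proof
of this theorem with a different model, resting on two ideas:
\begin{itemize}
\item Types act on binary relations over an untyped $\lambda$-model, and
  each type comes with a way of raising exceptions.
\item Programs are parametric in the type of exceptions. That type can
  therefore be enlarged until it holds the values of any given instance.
\end{itemize}
The conclusion is stronger than the original one: every System F type is
generic, and Full Completeness needs no finiteness hypothesis.
\end{abstract}

\section{Introduction}

Reynolds drew this moral from his fable of the two professors \cite{Rey83}:
\begin{quotation}
Type structure is a syntactic discipline for enforcing levels of abstraction.
\end{quotation}
If a polymorphic program cannot look inside its type argument, one
instance ought to reveal all of its behaviour. Suppose, for example, that
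we want to know what a polymorphic list program does to a list of $B$'s,
but are only allowed to run it at the type $T$. In a lazy language with
exceptions we can manage as follows. Wrap each entry in an exception,
raise these exceptions at $T$, run the program on the resulting list of
$T$'s, and catch the entries of the output. This paper turns that
procedure into a proof which works at all types.

Call $T$ \emph{generic} if, for all $A$ and all $t,u:\forall X.\,A$,
\[ t\{T\}=u\{T\} \;\;\Longrightarrow\;\; t=u . \]
Longo, Milsted and Soloviev \cite{LMS93} showed that every type is generic
in a certain equational extension of System F, and Longo \cite{Lon95} asked
for categorical models with generic types. Abramsky and Jagadeesan
\cite{AJ05} proved that there is such a model, and that it can be taken
fully complete for \emph{ML types}, the closed types $\forall\vec X.\,U$
with $U$ quantifier-free. We prove their theorem in the following form.

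\begin{theorem}\label{main}
There is a hyperdoctrine model of System F with these properties.
\begin{enumerate}
\item It is consistent: the two Booleans of type
  $\forall X.\,X\to X\to X$ are distinct.
\item The denotation of every System F type, open or closed, is generic.
  Here $A$, $t$, $u$ range over all objects and morphisms of the model,
  definable or not.
\item Every global element of an ML type is the denotation of a
  $\lambda\Omega$-term in $\beta\eta\Omega$-normal form.
\end{enumerate}
\end{theorem}

In \cite{AJ05}, (2) is obtained for the types whose games have a play of
length at least three, and (3) for finite strategies. Our model is not
theirs, and their statements about games as such are neither used nor
reproved here. The change of model saves work in three places.
\begin{itemize}
\item Morphisms are composed as untyped functions, and a quantifier is an
  intersection. No theory of plays and strategies is needed, and no
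  recursively defined universe of types.
\item Instantiation has a left inverse, given by one explicit term.
\item Full Completeness is a single induction on simple types, with no
  linear connectives and no decomposition of strategies.
\end{itemize}
We assume only three textbook results: Scott's solution of domain
equations, the soundness of hyperdoctrine semantics, and normalization for
the simply typed $\lambda$-calculus.

\section{Background}

\subsection{System F and its Models}

The types of System F are given by
$A ::= X \mid A\to A \mid \forall X.\,A$. We write $\Lambda X.\,t$ for type
abstraction and $t\{T\}$ for type application. Our notion of model is the
one used in \cite{AJ05}, due to Seely and Pitts. A \emph{hyperdoctrine}
consists of:
\begin{itemize}
\item a category $\BB$ whose objects are the natural numbers, $n$ being the
  $n$-th power of $1$;
\item a functor $\CC$ from $\BB^{\mathrm{op}}$ to cartesian closed
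  categories and strictly structure-preserving functors, where $\CC(n)$ has
  $\BB(n,1)$ as its set of objects, and reindexing acts on objects by
  composition;
\item right adjoints $\forall:\CC(n+1)\to\CC(n)$ to reindexing along the
  projections, such that both $\forall$ and the adjunction bijection commute
  with reindexing (the Beck--Chevalley condition).
\end{itemize}
Every hyperdoctrine interprets System F soundly for $\beta\eta$-equality
\cite{Cro93}.

\subsection{Untyped Realizers}

Let $P$ be the powerset lattice of $\omega$, so that $P\cong P\times P$.
Scott's inverse limit construction \cite{Sco72,SP82} gives a complete
lattice $D_\infty$ isomorphic to the lattice $[D_\infty\to P]$ of continuous
maps. It has more than one element, and
\[ D_\infty\times D_\infty\cong[D_\infty\to P\times P]\cong D_\infty,
\qquad
[D_\infty\to D_\infty]\cong[D_\infty\times D_\infty\to P]\cong D_\infty . \]
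Fix a countably infinite set $\mathit{Var}$ of variables. Let $D$ be the set
of continuous maps $D_\infty^{\mathit{Var}}\to D_\infty$ which depend on only
finitely many variables; these are called the \emph{free} variables of the
map. Each variable belongs to $D$, as a projection. Application and pairing
are defined pointwise, and $\lambda z.\,a$ by currying in the coordinate $z$.

Elements of $D$ can thus be handled like open untyped terms. They satisfy
$\beta$, $\eta$, and the laws of surjective pairing:
\[ \pi_i\langle a_1,a_2\rangle=a_i,\qquad \langle\pi_1a,\pi_2a\rangle=a . \]
By $\eta$, if $fa=ga$ for all $a\in D$ then $f=g$. So an equation
$f\,a_1\cdots a_k=M$, with $M$ a $\lambda$-expression in the $a_i$, defines a
unique $f\in D$. We put $\I=\lambda a.\,a$ and $g\circ f=\lambda a.\,g(fa)$,
and write $\vec\I$ for a list of copies of $\I$ of the appropriate length.

\subsection{Relations}

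Let $\Rel$ be the set of \emph{all} binary relations on $D$, and $\top$ the
total relation. Define
\begin{align*}
R\to S&=\{(f,f')\mid (fa,f'a')\in S\text{ for all }(a,a')\in R\},\\
R\with S&=\{(p,p')\mid(\pi_1p,\pi_1p')\in R\text{ and }(\pi_2p,\pi_2p')\in S\}.
\end{align*}
We write $a:R$ for $(a,a)\in R$. By these definitions, relatedness obeys the
typing rules for application, abstraction, pairing and projection. It can
therefore be verified by type-checking.

Let $\Q(R)$ be the quotient of $\{a\mid a:R\}$ by the equivalence relation
generated by the restriction of $R$ to this set.

\begin{lemma}\label{descend}
Suppose that $\phi:D^k\to D$ satisfies $(\phi(\vec a),\phi(\vec a'))\in S$
whenever $(a_i,a_i')\in R_i$ for all $i$. Then $\phi$ induces a map
$\Q(R_1)\times\dots\times\Q(R_k)\to\Q(S)$.
\end{lemma}
\begin{proof}
Self-related arguments give a self-related value. Replacing one of them by a
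related argument gives a related value. Now change the arguments one step at
a time.
\end{proof}

\section{Variable Types and Substitution}

\subsection{Relators}

A function $F:\Rel^k\to\Rel$ is a \emph{relator} if there is an $m\in D$,
called a \emph{transport} for $F$, such that:
\begin{description}
\item[(t1)] if $(r_i,r_i')\in S_i\to R_i$ and $(s_i,s_i')\in R_i\to S_i$ for
  all $i$, then
  \[ (m\,\vec r\,\vec s,\;m\,\vec r\,'\,\vec s\,')\in F(\vec S)\to F(\vec R); \]
\item[(t2)] $m\,\vec\I\,\vec\I=\I$.
\end{description}
This is the familiar ``map'' operation of a type constructor of mixed variance.

\begin{proposition}\label{relators}
Projections and constant functions are relators. Relators are closed under
pointwise $\to$ and $\with$, intersection over the last argument, and
composition.
\end{proposition}
\begin{proof}
Given a transport $m_F$, abbreviate $m_F\,\vec r\,\vec s$ to
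$F^{\triangleright}$ and $m_F\,\vec s\,\vec r$ to $F^{\triangleleft}$. The
first goes from $F(\vec S)$ to $F(\vec R)$, and the second goes back. Define
transports by the table
\[\begin{array}{l|l}
\text{relator} & m\,\vec r\,\vec s\\ \hline
\vec R\mapsto R_i & r_i\\
\text{constant} & \I\\
F\to G & \lambda f.\,G^{\triangleright}\circ f\circ F^{\triangleleft}\\
F\with G & \lambda p.\,\langle F^{\triangleright}(\pi_1p),G^{\triangleright}(\pi_2p)\rangle\\
\bigcap_{Y\in\Rel}F(-,Y) & m_F\,\vec r\;\I\;\vec s\;\I\\
F(G_1,\dots,G_l) & m_F\,G_1^{\triangleright}\cdots G_l^{\triangleright}\,
  G_1^{\triangleleft}\cdots G_l^{\triangleleft}
\end{array}\]
In each row (t1) holds by type-checking; for the intersection, use
$\I:Y\to Y$ for each $Y$. When $\vec r=\vec s=\vec\I$, each entry equals $\I$,
by $\eta$ in the third row and surjective pairing in the fourth.
\end{proof}

\subsection{Variable Types}

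A \emph{variable type} in $n$ variables is a relator $A:\Rel^{1+n}\to\Rel$
together with an element $\rs_A\in D$ such that, for all $E,R_1,\dots,R_n$,
\[ \rs_A:(E\to R_1)\to\dots\to(E\to R_n)\to E\to A(E,\vec R). \]
The extra argument $E$ is the type of exceptions. Given a way of raising them
at each type variable, $\rs_A$ raises them at $A$. We write $\TT(n)$ for the
set of variable types in $n$ variables.

The following table defines the basic constructions in $\TT(n)$. In the last
row $A\in\TT(n+1)$; elsewhere $A,B\in\TT(n)$.
\[\begin{array}{l|l|l}
\text{type} & \text{value at }(E,\vec R) & \rs\;\vec x\;d\\ \hline
X_i & R_i & x_i\,d\\
\one & \top & \I\\
A\with B & A(E,\vec R)\with B(E,\vec R) &
   \langle\rs_A\,\vec x\,d,\;\rs_B\,\vec x\,d\rangle\\
A\Rightarrow B & A(E,\vec R)\to B(E,\vec R) & \lambda a.\,\rs_B\,\vec x\,d\\
\forall A & \bigcap_{Y\in\Rel}\bigl((E\to Y)\to A(E,\vec R,Y)\bigr) &
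   \lambda y.\,\rs_A\,\vec x\,y\,d
\end{array}\]
The middle column consists of relators by Proposition~\ref{relators}, and
the right column type-checks.

\subsection{Substitution}

For $B_1,\dots,B_n\in\TT(k)$, let $\rs_{\vec B}\,\vec x$ denote the list
$\rs_{B_1}\vec x,\dots,\rs_{B_n}\vec x$. For $A\in\TT(n)$ define
$A[\vec B]\in\TT(k)$ by
\[ A[\vec B](E,\vec R)=A\bigl(E,B_1(E,\vec R),\dots,B_n(E,\vec R)\bigr),
\qquad
\rs_{A[\vec B]}\,\vec x=\rs_A\,(\rs_{\vec B}\,\vec x). \]
A special case is the weakening $A^+=A[X_1,\dots,X_n]\in\TT(n+1)$, which
ignores the last variable.

\begin{proposition}\label{subst}
\begin{enumerate}
\item $X_i[\vec B]=B_i$, \ $A[\vec X]=A$, \ and
  $A[\vec B][\vec C]=A[B_1[\vec C],\dots,B_n[\vec C]]$.
\item Substitution commutes with $\one$, $\with$ and $\Rightarrow$.
\item $(\forall A)[\vec B]=\forall(A[\vec B^+,X_{k+1}])$ for $A\in\TT(n+1)$.
\end{enumerate}
\end{proposition}
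\begin{proof}
In both components, substitution is composition of functions of several
arguments, and $X_i$ is a projection ($\rs_{X_i}\vec x=x_i$, by $\eta$). This
gives (1). The constructions in (2) are pointwise in $(E,\vec R)$ and in
$\vec x$. In (3), both sides have the value
\[ \textstyle\bigcap_Y\bigl((E\to Y)\to A(E,B_1(E,\vec R),\dots,B_n(E,\vec R),Y)\bigr), \]
and on both sides $\rs\,\vec x\,d=\lambda y.\,\rs_A\,(\rs_{\vec B}\,\vec x)\,y\,d$.
\end{proof}

\section{The Model}

An \emph{environment} for $n$ variables consists of relations
$E,R_1,\dots,R_n$ and pairs
\[ (e,e')\in E,\qquad (x_i,x_i')\in E\to R_i\quad(1\le i\le n). \]
Think of $e$ as a default exception, and of $x_i$ as raising exceptions at
$X_i$. For $A\in\TT(n)$ define
\[ \widehat A=\{(t,t')\mid (t\,e\,\vec x,\;t'\,e'\,\vec x')\in A(E,\vec R)
\text{ in every environment}\}. \]
A \emph{realizer} of $A$ is a $t$ with $t:\widehat A$. The set of
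\emph{elements} of $A$ is $\El(A)=\Q(\widehat A)$.

\subsection{The Base Category}

Put $\BB(k,n)=\TT(k)^n$, with substitution as composition. By
Proposition~\ref{subst}(1) this is a category, and the projections $X_i$
make $n$ the $n$-th power of $1$.

\subsection{The Indexed CCC}

The category $\CC(n)$ has objects $\TT(n)$ and hom-sets
$\CC(n)(A,B)=\El(A\Rightarrow B)$. Writing $f_\gamma$ for $f\,e\,\vec x$, we
define its structure on realizers by
\[\begin{array}{rclcrcl}
\mathsf{id}_\gamma&=&\I, &\quad& (f;g)_\gamma&=&g_\gamma\circ f_\gamma,\\
(\mathsf{pr}_i)_\gamma&=&\pi_i, &&
\mathsf{pair}(f,g)_\gamma&=&\lambda c.\,\langle f_\gamma c,g_\gamma c\rangle,\\
\mathsf{Ap}_\gamma&=&\lambda p.\,(\pi_1p)(\pi_2p), &&
\mathsf{cur}(f)_\gamma&=&\lambda c\,a.\,f_\gamma\langle c,a\rangle .
\end{array}\]
These operations preserve relatedness, by type-checking, so they pass to
elements by Lemma~\ref{descend}. The equations for a category with binary
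products and exponentials hold already in $D$, by $\beta$, $\eta$ and
surjective pairing. The object $\one$ is terminal, since
$\widehat{A\Rightarrow\one}=\top$ and $\Q(\top)$ is a singleton.

We identify $\El(A)$ with $\CC(n)(\one,A)$ by the maps
\[ t\mapsto\lambda e\,\vec x\,c.\;t\,e\,\vec x,\qquad
   f\mapsto\lambda e\,\vec x.\;f\,e\,\vec x\,\I . \]
One composite is the identity. The other sends $f$ to a realizer related to
$f$, because $(c,\I)\in\top$ for all $c$.

\subsubsection*{Reindexing}

For $\vec B:k\to n$ and $t\in D$ define
\[ t[\vec B]\;e\;\vec x=t\;e\;(\rs_{\vec B}\,\vec x). \]
An environment for $k$ variables gives one for $n$ variables: keep $E$ and
$(e,e')$, and take the relations $B_i(E,\vec R)$ with the pairs
$(\rs_{B_i}\vec x,\,\rs_{B_i}\vec x')$. Hence $(t,t')\in\widehat A$ implies
$(t[\vec B],t'[\vec B])\in\widehat{A[\vec B]}$, and we obtain a map
$\El(A)\to\El(A[\vec B])$.

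This action is functorial in $\vec B$, by the formula for $\rs$ at a
substituted type. It changes only the parameters $\gamma$, so it commutes
with the six operations above. Together with Proposition~\ref{subst}(2), this
makes reindexing a strict cartesian closed functor $\CC(n)\to\CC(k)$.

\subsection{Quantifiers as Adjoints}

Define a bijection $\Lambda:D\to D$ by exchanging two arguments:
\[ \Lambda(f)\;e\;x_1\cdots x_n\;c\;y=f\;e\;x_1\cdots x_n\;y\;c . \]
Let $C\in\TT(n)$ and $A\in\TT(n+1)$. The statements
\[ (f,f')\in\widehat{C^+\Rightarrow A}\qquad\text{and}\qquad
   (\Lambda f,\Lambda f')\in\widehat{C\Rightarrow\forall A} \]
unfold to the same condition. It says that for every environment for $n$
variables, every $Y$, every $(y,y')\in E\to Y$ and every
$(c,c')\in C(E,\vec R)$,
\[ (f\,e\,\vec x\,y\,c,\;f'\,e'\,\vec x'\,y'\,c')\in A(E,\vec R,Y). \]
So $\Lambda$ induces a bijection $\CC(n+1)(C^+,A)\cong\CC(n)(C,\forall A)$.
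It is natural in $C$: both $\Lambda(g^+;f)$ and $g;\Lambda(f)$ send
$e,\vec x,c,y$ to $f\,e\,\vec x\,y\,(g\,e\,\vec x\,c)$. Thus $\forall$ is
right adjoint to weakening.

\paragraph{Naturality (Beck--Chevalley)}
On objects this is Proposition~\ref{subst}(3). For the bijection, both
$\Lambda(f)[\vec B]$ and $\Lambda(f[\vec B^+,X_{k+1}])$ send $e,\vec x,c,y$ to
$f\,e\,(\rs_{\vec B}\,\vec x)\,y\,c$.

\medskip
We now have a hyperdoctrine. As in any hyperdoctrine, type abstraction is
interpreted by $\Lambda$, and the instance of $t:C\to\forall A$ at
$T\in\TT(n)$ is
\begin{equation}\label{inst}
t\{T\}=\Lambda^{-1}(t)[X_1,\dots,X_n,T].
\end{equation}

\begin{proposition}\label{consistent}
The two Booleans are distinct in the model.
\end{proposition}
\begin{proof}
Since $\Lambda$ is bijective, we may compare them as elements of
$U=X_1\Rightarrow X_1\Rightarrow X_1$. The equality relation $\Delta$ satisfies
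$\Delta\to\Delta=\Delta$. Taking $E=R_1=\Delta$ therefore shows that
$\widehat U\subseteq\Delta$. So the distinct realizers
$\lambda e\,x\,a\,b.\,a$ and $\lambda e\,x\,a\,b.\,b$ give distinct elements.
\end{proof}

\section{Genericity}

We show that a type is generic as soon as the exceptions raised at it can be
caught. For $T\in\TT(k)$ put
\[ T\langle E\rangle=T(E,E,\dots,E),\qquad \tau_T=\rs_T\,\vec\I, \]
so that $\tau_T:E\to T\langle E\rangle$ for every $E$. A \emph{handler} for
$T$ is an $h\in D$ such that
\[ h:E\to T\langle E\rangle\to E\ \text{ for all }E\in\Rel,\qquad
   h\,e\,(\tau_T\,d)=d\ \text{ for all }e,d\in D. \]

\begin{lemma}[Handler Lemma]\label{handler}
Each $X_i$ has a handler. If $B$ has a handler, then so do $A\Rightarrow B$,
$A\with B$ and $\forall B$, for any $A$. In particular, the denotation of
every System F type has a handler.
\end{lemma}
\begin{proof}
For $X_i$ take $\lambda e\,z.\,z$. If $h$ is a handler for $B$, take
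respectively
\[ \lambda e\,f.\;h\,e\,(f(\tau_A\,e)),\qquad
   \lambda e\,p.\;h\,e\,(\pi_2\,p),\qquad
   \lambda e\,f.\;h\,e\,(f\,\I). \]
These type-check; for the third, choosing $Y=E$ gives
$(\forall B)\langle E\rangle\subseteq(E\to E)\to B\langle E\rangle$. The
equation holds because $\tau_{A\Rightarrow B}\,d\,a$, \
$\pi_2(\tau_{A\with B}\,d)$ and $\tau_{\forall B}\,d\,\I$ all equal $\tau_B\,d$.
\end{proof}

The next lemma carries out the procedure of the Introduction. The enlarged
type of exceptions is $E\with R_1\with\dots\with R_n$.

\begin{lemma}[Recovery Lemma]\label{recovery}
Suppose that $T_1,\dots,T_n\in\TT(k)$ have handlers. Then for every
$A\in\TT(n)$, the reindexing map $\El(A)\to\El(A[\vec T])$ has a left inverse.
\end{lemma}
\begin{proof}
Let $h_i$ be a handler for $T_i$, let $\tau_i=\tau_{T_i}$, and let $m$ be a
transport for $A$. Write $\langle a_0,\dots,a_n\rangle$ for iterated pairing,
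with projections $p_0,\dots,p_n$. Given $e,x_1,\dots,x_n\in D$, define
\[\begin{array}{rclcrcl}
s_0\,d&=&\langle d,\,x_1d,\dots,x_nd\rangle, &\quad& r_0&=&p_0,\\[2pt]
s_i\,y&=&\tau_i\,\langle e,\,x_1e,\dots,y,\dots,x_ne\rangle, &&
r_i\,z&=&p_i\,(h_i\,(s_0\,e)\,z),
\end{array}\]
where $1\le i\le n$ and $y$ stands in the place of $x_ie$. The handler
equation gives
\begin{equation}\label{retract}
r_i\,(s_i\,y)=y\quad(0\le i\le n),\qquad
r_i\,(\tau_i\,(s_0\,d))=x_i\,d\quad(1\le i\le n).
\end{equation}
Define $\Phi:D\to D$ by
\[ \Phi(v)\;e\;\vec x\;=\;m\;\vec r\;\vec s\;\bigl(v\,(s_0\,e)\,\vec\I\bigr). \]
We prove two claims:
\begin{enumerate}
\item[(a)] if $(v,v')\in\widehat{A[\vec T]}$, then
  $(\Phi(v),\Phi(v'))\in\widehat A$;
\item[(b)] if $t:\widehat A$, then $(\Phi(t[\vec T]),t)\in\widehat A$.
\end{enumerate}
By (a) and Lemma~\ref{descend}, $\Phi$ induces a map
$\El(A[\vec T])\to\El(A)$, and by (b) this map is the required left inverse.

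For both claims, fix an environment for $n$ variables and put $R_0=E$. Let
$r_i,s_i$ be built from $e,\vec x$, and $r_i',s_i'$ from $e',\vec x'$.

\medskip\noindent
(a) Put $S_0=R_0\with\dots\with R_n$, and $S_i=T_i\langle S_0\rangle$ for
$i\ge1$. Since $\tau_i:S_0\to S_i$ and $h_i:S_0\to S_i\to S_0$, type-checking
gives
\[ (r_i,r_i')\in S_i\to R_i,\qquad(s_i,s_i')\in R_i\to S_i\qquad(0\le i\le n). \]
Apply the hypothesis on $(v,v')$ to the environment for $k$ variables in
which every relation is $S_0$, the default pair is $(s_0e,s_0'e')$, and all
the other pairs are $(\I,\I)$. We get
\[ \bigl(v\,(s_0e)\,\vec\I,\;v'\,(s_0'e')\,\vec\I\bigr)\;\in\;
   A[\vec T]\langle S_0\rangle\;=\;A(S_0,\dots,S_n). \]
By (t1), $(\Phi(v)\,e\,\vec x,\;\Phi(v')\,e'\,\vec x')\in A(R_0,\dots,R_n)$.

\medskip\noindent
(b) Define relations
\[ G_0=\{(s_0\,d,\,d')\mid(d,d')\in R_0\},\qquad
   G_i=\{(z,y')\mid(r_i\,z,\,y')\in R_i\}\quad(i\ge1). \]
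These definitions and the first equation in (\ref{retract}) give
\[ (r_i,\I)\in G_i\to R_i,\qquad(s_i,\I)\in R_i\to G_i\qquad(0\le i\le n). \]
Hence, by (t1) and (t2),
\begin{equation}\label{graph}
(m\,\vec r\,\vec s,\;\I)\in A(G_0,\dots,G_n)\to A(R_0,\dots,R_n).
\end{equation}
Next, $(s_0e,e')\in G_0$, and the second equation in (\ref{retract}) gives
$(\tau_i,x_i')\in G_0\to G_i$ for $i\ge1$. These data form an environment.
Since $t$ is a realizer,
\[ \bigl(t\,(s_0e)\,\vec\tau,\;t\,e'\,\vec x'\bigr)\in A(G_0,\dots,G_n). \]
But $t\,(s_0e)\,\vec\tau=t[\vec T]\,(s_0e)\,\vec\I$. Applying (\ref{graph}), we
conclude that
$(\Phi(t[\vec T])\,e\,\vec x,\;t\,e'\,\vec x')\in A(R_0,\dots,R_n)$.
\end{proof}

\begin{corollary}\label{generic}
Every variable type with a handler is generic. In particular, every System F
type is generic.
\end{corollary}
\begin{proof}
Let $T\in\TT(n)$ have a handler, and let $t,u:C\to\forall A$ satisfy
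$t\{T\}=u\{T\}$. All of $X_1,\dots,X_n,T$ have handlers, so reindexing along
this tuple is injective on $\El(C^+\Rightarrow A)$. By (\ref{inst}),
$\Lambda^{-1}(t)=\Lambda^{-1}(u)$, and so $t=u$. The second statement follows
from the Handler Lemma.
\end{proof}

\paragraph{Examples}
The types $\forall X.\,X$, \ $\forall X.\forall Y.\,X\to Y$ and
$(\forall X.\,X)\to\forall X.\,X$, which escape the criteria of \cite{AJ05},
are generic here. So is $B\with\forall X.\,X$ for every object $B$, definable
or not.

\paragraph{Non-example}
The terminal object $\one$ is not generic, since the Booleans agree there.
The same is true in every consistent hyperdoctrine.

\paragraph{Remark}
The terminal object also explains why one cannot obtain the theorem simply by
comparing type erasures. Suppose that $T$ is generic and $t:\forall X.\,A$,
with $X$ not free in $A$. Then $t=\Lambda X.\,t\{T\}$, since the two sides
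agree at $T$. So for $f:\forall X.\,X\to Y$ and $z:\forall X.\,X$, the value
of $f\{B\}(z\{B\})$ does not depend on $B$. Taking $B=\one$, it does not
depend on $z$ either. Terms with different erasures must therefore be
identified.

\section{Full Completeness}

Fix $n$. A \emph{simple type} is built from $X_1,\dots,X_n$ by $\to$, and we
identify it with its denotation in $\TT(n)$. A \emph{$\lambda\Omega$-term} is
a simply typed term which may contain a constant $\Omega_V$ at each simple
type $V$. The \emph{$\beta\eta\Omega$-normal forms} are given by
\[ N\;::=\;\Omega\;\mid\;\lambda\vec z.\;z\,N_1\cdots N_l, \]
where the body $z\,N_1\cdots N_l$ has atomic type. Every $\lambda\Omega$-term
converts to such a form by $\beta\eta$ and the equation
$\Omega_{V\to W}=\lambda z.\,\Omega_W$. Indeed, expand each $\Omega$ down to
atomic type, take the long $\beta\eta$-normal form, and contract the subterms
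$\lambda\vec z.\,\Omega$.

We interpret $\Omega_V$ by the realizer $\lambda e\,\vec x.\;\rs_V\,\vec x\,e$,
which raises the default exception. To describe the denotation of a general
term $M$, take distinct variables $e,x_1,\dots,x_n$ not occurring in it. Let
$|M|\in D$ be obtained by erasing types and replacing each $\Omega_V$ by
$\rs_V\,\vec x\,e$. Then
\[ |\Omega_{X_i}|=x_i\,e,\qquad|\Omega_{V\to W}|=\lambda z.\,|\Omega_W|, \]
so the conversions above leave $|M|$ unchanged. The cartesian closed
structure of $\CC(n)$ is the untyped one with $e,\vec x$ as parameters. Hence
a closed term $M:U$ denotes the class of $\lambda e\,\vec x.\,|M|$ in $\El(U)$.

\begin{theorem}\label{full}
Every global element of an ML type $\forall\vec X.\,U$ is the denotation of
$\Lambda\vec X.\,M$ for some closed $\lambda\Omega$-term $M:U$ in
$\beta\eta\Omega$-normal form.
\end{theorem}
\begin{proof}
Type abstraction is a bijection from $\El(U)$ to the global elements of
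$\forall\vec X.\,U$. So it suffices to show that each realizer $t$ of $U$ has
the form $\lambda e\,\vec x.\,|M|$ with $M$ closed.

Choose $e,\vec x$, and infinitely many variables of each simple type, all
distinct and none free in $t$. Using these typed variables, put
\[ L_V=\{(|M|,|M|)\mid M\text{ is a $\lambda\Omega$-term of type $V$,
possibly open}\}. \]
We claim that $L_{V\to W}=L_V\to L_W$. The inclusion from left to right holds
because $|M|\,|N|=|MN|$. Conversely, let $(f,g)\in L_V\to L_W$, and take a
variable $z$ of type $V$ free in neither $f$ nor $g$. Since $z:L_V$, we have
$fz=gz=|M|$ for some $M:W$. By $\eta$, $f=g=|\lambda z.\,M|$. This proves the
claim.

Now take $E=\{(e,e)\}$ and $R_i=L_{X_i}$. By the claim and induction on $U$,
we have $U(E,\vec R)=L_U$. Also $x_i:E\to R_i$, because
$x_i\,e=|\Omega_{X_i}|$. We thus have an environment, and so
\[ t\,e\,\vec x=|M|\quad\text{for some }M:U. \]
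If a typed variable $z$ is free in $M$, replace $M$ by $(\lambda z.\,M)\,\Omega$.
This does not change $|M|$, since $t\,e\,\vec x$ does not depend on $z$. We may
therefore take $M$ closed, and then normal. Finally
$t=\lambda e\,\vec x.\,|M|$, by $\eta$.
\end{proof}

Proposition~\ref{consistent}, Corollary~\ref{generic} and Theorem~\ref{full}
together prove Theorem~\ref{main}.

\paragraph{Remark}
Longo observed that a consistent, well-pointed, parametric model cannot make
all System F types generic (see \cite[\S1]{AJ05}). There is no conflict, as
our model is not well-pointed. By Theorem~\ref{full}, the only global element
of $\forall X.\,X$ is $\Lambda X.\,\Omega$, yet the Booleans differ at this
type.

\section{Related Work}

The closest work is that of Abramsky and Jagadeesan \cite{AJ05}, to whom the
theorem in its original form is due. They show that a game with an infinite
play has room to simulate every other instance. Exceptions provide that room
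here.

The ingredients of our proof are known. Relational interpretations of
polymorphic types go back to Reynolds \cite{Rey83}; for versions using
relations on untyped terms, see \cite{Pis19,SDJ21}. Transports are the
mixed-variance actions of Bainbridge, Freyd, Scedrov and Scott \cite{BFSS90}.
Claim (b) of the Recovery Lemma adapts the argument by which Plotkin and Abadi
derive dinaturality from parametricity \cite{PA93}. Its use of partial
surjections from one large type recalls Friedman's completeness proof for the
simply typed calculus \cite{Fri75}. Equipping each type with a function that
raises exceptions is the exceptional translation of P\'edrot and Tabareau
\cite{PT18}. The step for which we know no precedent is to keep the type of
exceptions parametric, and to enlarge it so as to invert instantiation.

The proof of Theorem~\ref{full} follows the method of Hindley's completeness
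theorem for type assignment \cite{Hin83}, which has been extended to positive
types of System F \cite{FN98,Pis19}. A realizability model fully complete for
ML types was constructed earlier by Abramsky and Lenisa \cite{AL05}, using
partial involutions.

\end{document}
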